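\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\begin{document}

\title{\bf Intersections of Apartments via the Tits Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramenko and Van Maldeghem proved that, in a building with at least four chambers on every panel, each convex
subcomplex of an apartment is the intersection of that apartment with a second one. We give a short proof, for
buildings of any type, which treats subcomplexes of all dimensions at once. It rests on the observation that an
apartment cannot meet three disjoint open half-apartments with a common wall. This in turn comes from the
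associativity of addition in the Tits cone.
\end{abstract}

\section{Introduction}

The intersection of two apartments of a building is a convex subcomplex of each of them. This is one of the
basic facts of the theory founded by Tits \cite{Tit:74}. Its converse is much more recent. Abramenko and
Van Maldeghem \cite{Abr-Mal} showed that \emph{every} convex subcomplex $\kappa$ of an apartment $\Sigma$ has the
form $\Sigma\cap\Sigma'$, provided that each panel lies in at least four chambers and that $\Sigma'$ may be taken
from the complete system of apartments.

Their proof, the only one we know of, first settles the case where $\kappa$ contains a chamber and then proceeds
by induction on the codimension of $\kappa$. The inductive step needs an apartment through a given wall that meets
$\Sigma$ only inside that wall. It is found in the link of a simplex and lifted to the building by an extension
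lemma, which is proved by a case analysis of Weyl distances. The structure theory of lower dimensional convex
subcomplexes from \cite{Abr:94} is used throughout.

The proof given here needs no links, no induction on the dimension, no separate case for chambers, and nothing from
\cite{Abr:94}. We realize the apartments as Tits cones, so that points can be added. Suppose that $x_1,x_2,x_3$ lie
at the same height in three disjoint open half-apartments with a common wall. Then the sum of any two of them lies
on the wall. So $x_1+(x_2+x_3)$ is in the first half-apartment and $x_2+(x_1+x_3)$ is in the second, and the three
points cannot belong to one apartment. Given four chambers per panel, we can therefore keep one half of any apartment
and move the other half off $\Sigma$. We start from $\Sigma$, do this for a suitable sequence of roots
containing $\kappa$, and obtain $\Sigma'$ in the limit.

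Several ingredients have been used before. The idea of attaching many roots to one wall and discarding those that meet
$\Sigma$ comes from Case~I of \cite[Main Lemma~4.2]{Abr-Mal}, which in effect proves our Main Lemma for an apartment
disjoint from the wall. Two elementary constructions, extending a root by a chamber and gluing two roots, appear in
\cite{Abr-Mal} as Proposition~3.3 and Lemma~3.5; we reprove what we need of them. The realization of a building by Tits
cones is classical, see \cite{Rem:02}, and the addition of points is well known for the buildings of reductive
groups, see \cite{Cor:20,BMR}. What we contribute is the use of associativity and the passage to the limit. The second
main result of \cite{Abr-Mal}, on incomplete systems of apartments, is a separate statement and is not treated here.

Section~\ref{MR} lists the textbook facts that we use and states the results. Section~\ref{constructions} shows how
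to move one half-apartment, and Section~\ref{complete} finishes the proof.

\section{Preliminaries and Main Results}\label{MR}

Our terminology is that of \cite{Abr-Bro:08}. Throughout, $\Delta$ is a simplicial building of type $(W,S)$, with
$S$ finite, and $\delta$ is its Weyl distance. Apartments are taken from the complete system. A subcomplex of
an apartment $\Sigma$ is \emph{convex} precisely when it is an intersection of roots of $\Sigma$, the empty
intersection being $\Sigma$ (see \cite[Section~3.6]{Abr-Bro:08}). This is the only form in which convexity will be used.

By an \emph{embedding} we mean an injective type-preserving simplicial map from an apartment into $\Delta$. We
need three standard facts about apartments.

\begin{itemize}
\item[(A)] The image of an embedding is an apartment \cite[Proposition~4.59]{Abr-Bro:08}. In particular, embeddings
preserve $\delta$.

\item[(B)] Every $\delta$-preserving map from a set of chambers of an apartment $\Sigma$ to the set of chambers of
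$\Delta$ is induced by an embedding $\Sigma\to\Delta$ (\cite[Theorem~3.6]{Ron:89},
\cite[Theorem~5.73]{Abr-Bro:08}).

\item[(C)] If two apartments share a chamber, then their intersection is a convex subcomplex of each, and it is
fixed pointwise by a type-preserving isomorphism between them \cite[Section~4.1 and Proposition~4.40]{Abr-Bro:08}.
\end{itemize}

We replace each simplex by the cone of formal nonnegative linear combinations of its vertices, and regard $\Delta$ and
its subcomplexes as the resulting sets of points. The empty simplex becomes the point $0$, and embeddings are
extended linearly over each simplex. The fourth fact describes the standard Coxeter complex in these terms
(\cite[Section~2.6]{Abr-Bro:08}, \cite[V.4.6]{Bou:68}).

\begin{itemize}
\item[(D)] The complex $\Sigma(W,S)$ can be identified, linearly on each simplex, with a convex cone in a real vector
space of dimension $|S|$, the \emph{Tits cone}. Its group $W$ of type-preserving automorphisms acts linearly.
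Each root $\alpha$ is the part $\{a\geq0\}$ of the cone, for some linear form $a$. The opposite root $-\alpha$ is
$\{a\leq 0\}$ and the wall is $\{a=0\}$. The reflection $r$ in this wall fixes it pointwise and satisfies
$a\circ r=-a$.
\end{itemize}

We shall prove the following statement, which is Theorem~2.3 of \cite{Abr-Mal}.

\begin{theorem}[Main Result]\label{mr}
Assume that each panel of $\Delta$ lies in at least four chambers. If $\Sigma$ is an apartment and $\kappa$ is a
convex subcomplex of $\Sigma$, then $\kappa=\Sigma\cap\Sigma'$ for some apartment $\Sigma'$.
\end{theorem}

\begin{remark}\rm
As observed in \cite{Abr-Mal}, four cannot be lowered to three. Two apartments through a panel with only three
chambers share one of these chambers, so they do not intersect in a wall.
\end{remark}

The proof shows that a fourth chamber is needed only around one simplex of $\kappa$.

\begin{prop}\label{local}
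Let $\Delta$ be thick and let $\kappa$ be a convex subcomplex of an apartment $\Sigma$. Assume that $\kappa$ has a
simplex $A$ such that each panel of $\Delta$ containing $A$ lies in at least four chambers. Then
$\kappa=\Sigma\cap\Sigma'$ for some apartment $\Sigma'$.
\end{prop}

If $A$ is the empty simplex, this is Theorem~\ref{mr}. If $A$ is a chamber, the assumption on $A$ is vacuous, and we
recover \cite[Proposition~2.1]{Abr-Mal}.

\section{Constructing apartments}\label{constructions}

Any apartment can be identified with the Tits cone by a type-preserving isomorphism, and two such identifications
differ by an element of $W$. By (D), each apartment thus carries a commutative and associative addition, and
type-preserving isomorphisms between apartments are additive.

\begin{lemma}\label{sum}
The sum of two points $x,y\in\Delta$ is the same in all apartments containing them. Consequently, every embedding
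$g$ satisfies $g(x+y)=g(x)+g(y)$.
\end{lemma}

\proof Let $\Sigma_1,\Sigma_2$ contain $x$ and $y$, and let $z$ be the sum in $\Sigma_1$. Suppose that the two
apartments share a chamber. By (C) and (D), their intersection is closed under the addition of $\Sigma_1$, so it
contains $z$. The isomorphism in (C) is additive and fixes $x,y,z$, so $z$ is also the sum in $\Sigma_2$. In general,
compare $\Sigma_1$ and $\Sigma_2$ with an apartment containing a chamber of $\Sigma_1$ through $x$ and a chamber of
$\Sigma_2$ through $y$. The last assertion follows from (A). \qed

For the rest of this section we fix an apartment $\Sigma$, a root $\alpha=\{a\geq0\}$ of $\Sigma$ with wall $M$ and
reflection $r$, and a panel $P$ in $M$. Let $C$ be the chamber of $\alpha$ through $P$, and let $D=rC$ be the other
chamber of $\Sigma$ through $P$.

\begin{mlemma}\label{three}
Let $g_1,g_2,g_3:\Sigma\to\Delta$ be embeddings which agree on $M$ and map $D$ to three distinct chambers. Then no
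apartment meets all three of the sets $H_i=g_i(\Sigma\setminus\alpha)$.
\end{mlemma}

\proof We first check that the $H_i$ are pairwise disjoint. Let $p$ be the sum of the vertices of $P$. The point
$q=g_i(p)$ does not depend on $i$. If $y\in\Sigma\setminus\alpha$, then $p+\varepsilon y$ is interior to $D$ for all
small $\varepsilon>0$. Hence, if $x\in H_i$, then $q+\varepsilon x$ is interior to $g_i(D)$ for all small
$\varepsilon>0$. So $x$ determines $i$.

For $j\neq k$, define $g_{jk}:\Sigma\to\Delta$ to be $g_j$ on $-\alpha$ and $g_k\circ r$ on $\alpha$; these maps agree
on $M$. Then $g_{jk}$ sends $\{a<0\}$, $M$ and $\{a>0\}$ injectively onto the pairwise disjoint sets $H_j$,
$g_j(M)=g_k(M)$ and $H_k$. So it is an embedding.

Now suppose that points $x_i=g_i(y_i)\in H_i$, $i=1,2,3$, lie in one apartment. After rescaling them, we may assume
that $a(y_i)=-1$ for all $i$. Let $\{i,j,k\}=\{1,2,3\}$ and put $m=y_j+ry_k$. Then $a(m)=0$, so $m\in M$, and
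Lemma~\ref{sum} gives
$$x_j+x_k=g_{jk}(y_j)+g_{jk}(ry_k)=g_{jk}(m)=g_i(m).$$
Since $a(y_i+m)=-1$, it follows that
$$x_i+(x_j+x_k)=g_i(y_i+m)\in H_i.$$
The left-hand side is the sum of $x_1,x_2,x_3$ in one apartment, so it does not depend on $i$. This contradicts the
disjointness of the $H_i$. \qed

\begin{lemma}\label{move}
Let $f:\Sigma\to\Delta$ be an embedding such that $f(P)$ lies in at least four chambers. Then there is an embedding
$g:\Sigma\to\Delta$ which agrees with $f$ on $\alpha$ and satisfies $g(\Sigma\setminus\alpha)\cap\Sigma=\emptyset$.
\end{lemma}

\proof Let $D'\neq f(C)$ be a chamber through $f(P)$, and put $s=\delta(C,D)=\delta(f(C),D')$. For each chamber $E$ of
$\alpha$, the element $w=\delta(E,C)=\delta(f(E),f(C))$ satisfies $\ell(ws)>\ell(w)$, because $E$ and $C$ are on the
same side of $M$. Hence $\delta(f(E),D')=ws=\delta(E,D)$. By (B), some embedding agrees with $f$ on $\alpha$ and maps
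$D$ to $D'$.

Three different choices of $D'$ give embeddings $g_1,g_2,g_3$ as in Main Lemma~\ref{three}. The apartment $\Sigma$ misses
one of the sets $g_i(\Sigma\setminus\alpha)$, and we take $g=g_i$. \qed

\section{Complete systems of apartments}\label{complete}

Let $\kappa$ be a convex subcomplex of the apartment $\Sigma$. We shall apply Lemma~\ref{move} repeatedly, and the
next lemma ensures that each simplex is moved only finitely often.

\begin{lemma}\label{sequence}
There is a finite or infinite sequence $\alpha_1,\alpha_2,\ldots$ of roots of $\Sigma$, with intersection $\kappa$, such
that each simplex of $\Sigma$ lies in all but finitely many of the $\alpha_n$.
\end{lemma}

\proof Identify $\Sigma$ with the Tits cone. Choose points of $\kappa$ forming a basis of its linear span, let $p$ be
their sum, and let $C_0$ be a chamber of $\Sigma$ containing $p$. The roots $\{a\geq0\}$ containing $\kappa$ have
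intersection $\kappa$, and they are of two kinds.

Those with $a(p)>0$ contain $C_0$. Each simplex lies in all but finitely many of them, because two chambers are separated by
only finitely many walls.

If $a(p)=0$, then $a$ vanishes on the basis and hence on $\kappa$, so the opposite root is again of this second kind. The
intersection of the roots of the second kind is therefore the common zero set of their linear forms. As the dimension is
finite, finitely many opposite pairs of these roots already have this intersection.

We keep these pairs and all the roots of the first kind. Since $W$ is countable, they can be listed in a sequence. \qed

\emph{Proof of Theorem~\ref{mr}.} Take $\alpha_1,\alpha_2,\ldots$ as in Lemma~\ref{sequence}, and let
$f_0:\Sigma\to\Delta$ be the inclusion. Lemma~\ref{move} successively provides embeddings $f_n:\Sigma\to\Delta$ with
$$f_n=f_{n-1}\mbox{ on }\alpha_n,\qquad f_n(\Sigma\setminus\alpha_n)\cap\Sigma=\emptyset.$$
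On each simplex the maps $f_n$ are eventually all the same. Let $f$ be their limit (the last $f_n$, if the sequence is
finite). On any two simplices $f$ agrees with some $f_n$, so $f$ is an embedding, and $\Sigma'=f(\Sigma)$ is an
apartment by (A).

If $x\in\kappa$, then $x$ lies in every $\alpha_n$, so $f(x)=x$. If $x\in\Sigma\setminus\kappa$, there is a last index $n$
with $x\notin\alpha_n$, and then $f(x)=f_n(x)\notin\Sigma$. Hence $\Sigma\cap\Sigma'=\kappa$. \qed

\emph{Proof of Proposition~\ref{local}.} Only the construction of $f_n$ has to be reconsidered. Write $f=f_{n-1}$ and
$\alpha=\alpha_n$, use the notation of Section~\ref{constructions}, and note that $f$ fixes $\kappa$ pointwise.

If $\kappa\subseteq M$, choose the panel $P$ of $M$ so that it contains $A$. Then $f(P)$ contains $A$, and
Lemma~\ref{move} applies.

Otherwise $f(\alpha\setminus M)$ contains a point of $\kappa$. By thickness, the proof of Lemma~\ref{move} still gives two
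embeddings $g_1,g_2$ which agree with $f$ on $\alpha$ and map $D$ to distinct chambers other than $f(C)$. Put
$g_3=f\circ r$, so that $g_3(D)=f(C)$. The set $H_3=f(\alpha\setminus M)$ meets $\Sigma$, so by Main Lemma~\ref{three} one of
$H_1,H_2$ does not. The corresponding $g_i$ serves as $f_n$. \qed

\end{document}
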